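\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{{\bf A Short Proof of the Smooth Rigidity of Uniformly Quasiconformal Anosov Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\statement}[2]{\par\medskip{\bf #1} {\it #2}\par\medskip}
\newcommand{\rf}[1]{{\bf [#1]}}

\begin{document}
\maketitle

\noindent{\bf Abstract}--{\it We give a short proof of Fang's classification of volume-preserving uniformly quasiconformal Anosov flows with smooth $E^+\oplus E^-$ and $\dim E^\pm\geq 2$. We compute the invariant volume on the local orbit space by comparing two polynomials, and read off the algebraic model from the resulting formula. No earlier classification of Anosov systems is used.}

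\head{1. Introduction}

A bound on conformal distortion is a severe constraint on a hyperbolic dynamical system. This theme goes back to Sullivan \rf{Su}, and was developed for geodesic flows by Kanai \rf{Ka} and Yue \rf{Yu}. Our purpose is to give a short proof of one of its main results, the rigidity theorem of Y. Fang \rf{Fa}.

Throughout, $M$ is a closed connected manifold and smooth means $C^\infty$. Consider a smooth Anosov flow $\phi_t$ on $M$ with generator $X$. Thus there is an invariant splitting
$$TM=\R X\oplus E^+\oplus E^-$$
such that $D\phi_{\mp t}$ contracts $E^\pm$ at a uniform exponential rate as $t\to+\infty$. We write
$$n=\dim E^+,\qquad m=\dim E^-,\qquad E^{\pm,0}=E^\pm\oplus\R X.$$
The {\it canonical $1$-form} $\lambda$ has kernel $E^+\oplus E^-$ and satisfies $\lambda(X)=1$. The flow is {\it uniformly quasiconformal} if the quantities
$$\|D\phi_t|_{E^\pm_p}\|\cdot\|(D\phi_t|_{E^\pm_p})^{-1}\|$$
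are bounded over $(p,t)\in M\times\R$. It is {\it volume-preserving} if it preserves a smooth positive density. A {\it time change} of $\phi_t$ is the flow of a smooth positive multiple of $X$. The time changes generated by $X/(1+\alpha(X))$, with $\alpha$ a smooth closed $1$-form and $1+\alpha(X)>0$, are the {\it canonical perturbations}.

Sadovskaya \rf{Sa} classified the uniformly quasiconformal contact Anosov flows in dimension five and higher. Fang removed the contact assumption as follows.

\statement{Theorem 1. (\rf{Fa}, Theorem 1)}{Let $\phi_t$ be a smooth volume-preserving uniformly quasiconformal Anosov flow with $n,m\geq2$, and assume that $E^+\oplus E^-$ is smooth. After lifting to a finite cover and multiplying time by a constant, $\phi_t$ is smoothly conjugate to the suspension of a hyperbolic toral automorphism or to a canonical perturbation of the geodesic flow of a closed hyperbolic manifold.}

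We first determine the orbits and then their parametrization. The first step needs no assumption on $E^+\oplus E^-$.

\statement{Theorem 2.}{Let $\phi_t$ be a smooth volume-preserving uniformly quasiconformal Anosov flow with $n,m\geq2$. Then some time change of $\phi_t$, lifted to a finite cover, is smoothly conjugate to a constant-time suspension of a hyperbolic toral automorphism or to the geodesic flow of a closed hyperbolic manifold.}

As in \rf{Fa}, the case of diffeomorphisms is a consequence.

\statement{Corollary 1.}{A smooth volume-preserving uniformly quasiconformal Anosov diffeomorphism of a closed connected manifold, with $\dim E^\pm\geq 2$, has a lift to a finite cover which is smoothly conjugate to a hyperbolic toral automorphism.}

Our contribution is the proof and not the statements. For Theorem 2, see Fang's later papers \rf{Fa1}, \rf{Fa2}, \rf{Fa3} and the account of them in \rf{BX}.

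The proof in \rf{Fa} makes the Bowen-Margulis measure smooth by a time change, and checks that the strong distributions stay smooth. It then uses the Margulis measures, Liv\v sic theory and non-stationary linearizations to build a complete invariant connection. The flow is identified through the classification theorems of Tomter \rf{To} and Benoist-Labourie \rf{BL}, and in the geodesic case its parametrization is recovered from a theorem of Hamenst\"adt \rf{Ham}. The approach of \rf{Fa1}, through transverse geometric structures, needs only transitivity when $n,m\geq3$. It takes the classification of diffeomorphisms as an input: that of Kalinin-Sadovskaya \rf{K-Sa} when $n,m\geq 3$, and Corollary 1 otherwise. More recently, Zhang \rf{Zh} extended \rf{K-Sa} to two-dimensional distributions by an argument with Markov partitions.

We keep the common starting point of these works, Sadovskaya's regularity theorem (Theorem 2.1.1 below), and replace the rest by a computation. Locally the orbit space is a product, on which the invariant volume has a density $\rho(x,y)$. In suitable coordinates, $\rho^{-1/n}$ is quadratic in $x$ and $\rho^{-1/m}$ is quadratic in $y$. Up to normalization, this leaves only
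$$\rho=1\qquad\hbox{and}\qquad\rho=(1-2\langle x,y\rangle+|x|^2|y|^2)^{-n}\quad(n=m).$$
The second density is the Liouville measure on the space of geodesics of $\Hyp^{n+1}$. Taking the scale of an unstable metric as one more coordinate makes $M$ locally isometric to a homogeneous Riemannian manifold, so that completeness is automatic. The passage to a finite cover uses only Bieberbach's theorem and Selberg's lemma.

Several ingredients are borrowed. The time change of Lemma 2.2.1 is Parry's synchronization \rf{Par}. It is also used in \rf{Fa}, as is the idea of selecting a metric in a conformal class by means of a volume. The vanishing of invariant tensors by comparison of growth rates is familiar from \rf{Ka1} and \rf{BFL}. Transverse structures and the Schwarzian derivative were used in such problems by Ghys \rf{Gh}, \rf{Gh1}, and in the quasiconformal setting in \rf{Fa1} and \rf{Zh} respectively. The completeness argument is the classical one of \rf{Th}, \S3.4.

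Section 2 sets up the transverse geometry. Theorem 2 is proved in Section 3, and Theorem 1 and Corollary 1 in Section 4.

\head{2. Preliminaries.}
\head{2.1. Conformal structures and transverse charts.}

We use the following result, for the flow and for its inverse.

\statement{Theorem 2.1.1. (\rf{Sa}, Theorems 1.3 and 1.4)}{Suppose that a smooth topologically mixing Anosov flow on a closed manifold is uniformly quasiconformal on $E^+$, and that $\dim E^+\geq2$. Then it preserves a conformal structure on $E^+$ which is continuous on $M$ and smooth along unstable leaves. The weak stable holonomies between unstable leaves are conformal for this structure, and $E^{-,0}$ is smooth.}

Put $N^\pm=E^{\pm,0}/\R X\cong E^\pm$, so that $TM/\R X=N^+\oplus N^-$. A time change of $\phi_t$ is Anosov, has the same bundles $N^\pm$, and induces the same maps on them along any given orbit segment. If $X$ preserves the density $\nu$, then $fX$ preserves $\nu/f$. So the hypotheses and the conclusion of Theorem 2 are unaffected by time changes.

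We may therefore assume in Sections 2 and 3 that $\phi_t$ satisfies the hypotheses of Theorem 2 and is mixing. Indeed, a volume-preserving Anosov flow is transitive, and a transitive Anosov flow is either mixing or a constant-time suspension (\rf{Pl}, Theorem 1.8). We exclude the second possibility by changing the speed near one closed orbit so that its period is incommensurable with that of another.

Thus $E^{\pm,0}$ are smooth, and $N^\pm$ carry invariant conformal structures $\tau^\pm$. By a {\it chart} we mean a smooth submersion with connected fibres
$$(x,y):O\to U\times V\subset\R^n\times\R^m,\qquad \ker dx=E^{-,0},\quad\ker dy=E^{+,0},$$
from an open set $O\subset M$ onto a product of connected open sets. Charts exist near every point by the Frobenius theorem, and we shrink them without comment.

The differential $dx$ identifies $N^+$ with $TU$. Since the holonomies are conformal, $\tau^+$ descends to a conformal structure on $U$. This structure is smooth, because $x$ is a local diffeomorphism on each unstable leaf. Likewise $\tau^-$ descends to $V$. In particular $\tau^\pm$ are smooth on $M$.

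Contracting the invariant density with $X$ gives an invariant density $\mu$ on $N^+\oplus N^-$. In a chart,
$$\mu=\rho(x,y)\,|dx\,dy|$$
with $\rho$ smooth and positive. A change of chart is locally of the form $x=f(\tilde x)$, $y=h(\tilde y)$, and
$$\tilde\rho(\tilde x,\tilde y)=\rho(x,y)\,|\det Df(\tilde x)|\,|\det Dh(\tilde y)|.\eqno(1)$$

\head{2.2. Two lemmas on growth rates.}

\statement{Lemma 2.2.1.}{There are smooth metrics $g^\pm$ on $N^\pm$, in the classes $\tau^\pm$, and a time change $\psi_t$ of $\phi_t$, such that
$$\psi_t^*g^+=e^{2t}g^+,\qquad\psi_t^*g^-=e^{-2nt/m}g^-.$$}

{\it Proof.} Take a smooth metric $g$ in $\tau^+$ and $L>0$ with $\phi_L^*g>g$. The metric $g^+=\int_0^L\phi_t^*g\,dt$ lies in $\tau^+$, and
$$\frac{d}{dt}\Big|_{t=0}\phi_t^*g^+=\phi_L^*g-g=2r\,g^+$$
for a smooth function $r>0$. The flow $\psi_t$ of $Y=X/r$ satisfies the first identity. Let $g^-$ be the metric in $\tau^-$ for which $g^+\oplus g^-$ has density $\mu$. The second identity follows from the invariance of $\mu$. $\square$

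\medskip
Consider a tensor product of the bundles $N^\pm$ and their duals. We say that its sections have {\it bidegree} $(i,j)$ if $i$ is the number of factors $(N^+)^*$ minus the number of factors $N^+$, and $j$ is the corresponding number for $N^-$.

\statement{Lemma 2.2.2.}{Let $S$ be a continuous tensor of bidegree $(i,j)$ on $M$, whose components in charts depend only on $(x,y)$. If $i/n\neq j/m$, then $S=0$.}

{\it Proof.} The tensor is $\psi_t$-invariant, so its norm for $g^\pm$ satisfies $|S|\circ\psi_t=e^{(jn/m-i)t}|S|$ for all $t\in\R$. This norm is bounded. $\square$

\head{3. The proof of Theorem 2.}
\head{3.1. Computation of the invariant volume.}

In a chart, let $\sigma^+_y$ be the metric on $U$ in the class $\tau^+$ whose density is $\rho(\cdot,y)|dx|$. Define $\sigma^-_x$ on $V$ in the same way. By (1), a change of chart gives
$$\tilde\sigma^+_{\tilde y}=|\det Dh(\tilde y)|^{2/n}\,f^*\sigma^+_y,\eqno(2)$$
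so it only multiplies each of these metrics by a constant.

\statement{Lemma 3.1.1.}{The metrics $\sigma^+_y$ and $\sigma^-_x$ are flat.}

{\it Proof.} The curvature tensor of type $(1,3)$ is unchanged when a metric is multiplied by a constant. By (2), the curvatures of the $\sigma^+_y$ define a smooth tensor of bidegree $(2,0)$ on $M$. It vanishes by Lemma 2.2.2. The same applies to $\sigma^-_x$, with bidegree $(0,2)$. $\square$

\medskip
Call a chart {\it normal at $p$} if $p$ has coordinates $(0,0)$, the structures $\tau^\pm$ are the Euclidean ones, and $\rho$ is constant on $\{x=0\}\cup\{y=0\}$. Starting from a chart centred at $p$, take Euclidean coordinates for the flat metric $\sigma^+_0$, and then for the resulting $\sigma^-_0$. The first step gives $\rho(x,0)=1$. The second has Jacobian $\pm1$ at $y=0$, so it preserves this identity. We obtain a normal chart with
$$\rho(x,0)=\rho(0,y)=1.\eqno(3)$$
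In any normal chart, $\sigma^\pm_0$ are constant multiples of the Euclidean metrics. So by (2), {\it two charts normal at $p$ differ near $p$ by a pair of linear similarities.}

\statement{Lemma 3.1.2.}{In a normal chart satisfying $(3)$, there are smooth maps $b:V\to\R^n$ and $\beta:U\to\R^m$, vanishing at $0$, such that
$$\rho^{-1/n}=1-2\langle b(y),x\rangle+|b(y)|^2|x|^2,$$
$$\rho^{-1/m}=1-2\langle\beta(x),y\rangle+|\beta(x)|^2|y|^2.$$}

{\it Proof.} By symmetry it suffices to prove the first formula. Put $u=\rho^{-1/n}$, so that $\sigma^+_y=u^{-2}|dx|^2$. For Euclidean orthonormal vectors $e,e'\in\R^n$, the sectional curvature of this metric on their span is the left side of
$$u\,(\partial_e^2u+\partial_{e'}^2u)-|\nabla_xu|^2=0.\eqno(4)$$
We claim that the Hessian of $u$ in $x$ is a scalar matrix. If $n\geq3$, apply (4) to the three pairs in an orthonormal triple. This gives $\partial_e^2u=|\nabla_xu|^2/(2u)$ for every unit vector $e$, as claimed.

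Suppose that $n=2$. In any chart where $\tau^+$ is Euclidean, write $z=x_1+ix_2$ and
$$q=-2u_{zz}/u=(\log\rho)_{zz}-\tfrac12\big((\log\rho)_z\big)^2.$$
Under a change $z=f(\tilde z)$, $y=h(\tilde y)$ with $f$ holomorphic, (1) gives $(\log\tilde\rho)_{\tilde z}=(\log\rho)_zf'+f''/f'$, and hence
$$\tilde q=q\,(f')^2+(f''/f')'-\tfrac12(f''/f')^2.$$
The last two terms form the Schwarzian derivative of $f$, and do not depend on $\tilde y$. Replacing $z$ by $\bar z$ conjugates $q$. Therefore
$$\sum_{j=1}^m{\rm Re}\Big(\frac{\partial q}{\partial y_j}\,dz^2\Big)\otimes dy_j$$
is a well-defined smooth tensor of bidegree $(2,1)$ on $M$. It vanishes by Lemma 2.2.2, since $2/n=1\neq1/m$. In our normal chart we get $q(x,y)=q(x,0)=0$. So $u_{zz}=0$, which is the claim.

Now write the Hessian as $2a\,I$. For each $i$ choose $j\neq i$. Then $2\partial_ia=\partial_j(\partial_i\partial_ju)=0$, so $a$ depends only on $y$. By (3),
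$$u=1-2\langle b(y),x\rangle+a(y)|x|^2,\qquad b(0)=0.$$
Finally, (4) at $x=0$ says that $a=|b|^2$. $\square$

\statement{Proposition 3.1.1.}{At every point of $M$ there is a normal chart of one of the following two types:
\begin{itemize}
\item[{\rm(I)}] $\rho=1$;
\item[{\rm(II)}] $n=m$ and $\rho=\kappa\,(1-2\langle x,y\rangle+|x|^2|y|^2)^{-n}$ for a constant $\kappa>0$.
\end{itemize}}

{\it Proof.} Let $u$ and $v$ be the two expressions of Lemma 3.1.2, so that $u^n=v^m$. Taking the gradient in $x$ at $x=0$ gives
$$n\,b(y)=m\,D\beta(0)^{\top}y.$$
So $b$ is linear. By symmetry $\beta$ is linear too, and $nb=m\beta^\top$. If $b=0$, the chart is of type (I).

Otherwise $u$ and $v$ are both polynomials of total degree four. Then $u^n=v^m$ forces $n=m$ and $u=v$. The terms of degree four give
$$|b(y)|^2|x|^2=|\beta(x)|^2|y|^2.$$
Fixing $x\neq0$, we see that $b$ is a similarity. Taking $b(y)$ as the new coordinate $y$ gives a chart of type (II). $\square$

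\head{3.2. The two models.}

To each type we attach a space $Q$, a base point $o$ and a transitive group $G$.

In type (I), $Q=\R^n\times\R^m$ and $o=(0,0)$. The group $G$ consists of the pairs of affine similarities which together preserve $|dx\,dy|$.

In type (II), $Q$ is the set of pairs $(\xi,\eta)$ of distinct points of $S^n=\R^n\cup\{\infty\}$, and $o=(0,\infty)$. The group $G$ is the M\"obius group ${\rm Isom}(\Hyp^{n+1})$, acting diagonally. It preserves the density $|\xi-\eta|^{-2n}|d\xi\,d\eta|$, by the identity $|\gamma\xi-\gamma\eta|^2=|\gamma'(\xi)|\,|\gamma'(\eta)|\,|\xi-\eta|^2$. In the conformal coordinates $x=\xi$, $y=\eta/|\eta|^2$ around $o$, this density is
$$(1-2\langle x,y\rangle+|x|^2|y|^2)^{-n}\,|dx\,dy|.$$

We thus regard the charts of Proposition 3.1.1 as maps to the corresponding $Q$, and call them {\it model charts}.

\statement{Lemma 3.2.1.}{All model charts have the same type, and any two differ locally by an element of $G$.}

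{\it Proof.} Let $p$ lie in the domains of two model charts. Compose each with an element of its group so that $p$ is sent to $o$. Both charts are now normal at $p$, with densities still of the form (I) or (II). Hence they differ near $p$ by a pair $(A,B)$ of linear similarities. In particular $\rho$ is constant in both or in neither. As $M$ is connected, only one type occurs.

In type (I), formula (1) gives $|\det A\det B|=1$, so $(A,B)\in G$. In type (II), it gives $\langle Ax,By\rangle=\langle x,y\rangle$, so $B=(A^\top)^{-1}$. In the coordinates $(\xi,\eta)$ the change of chart is then $(\xi,\eta)\mapsto(A\xi,A\eta)$, which belongs to $G$. $\square$

\medskip
We now restore the flow direction. Let $Z\to Q$ be the bundle whose fibre at $(\xi,\eta)$ is the ray of inner products, in the standard conformal class, on the tangent space of the first factor at $\xi$. The {\it model flow} on $Z$ multiplies inner products by $e^{2t}$. The group $G$ commutes with this flow and acts transitively on $Z$. The stabilizers are compact: $O(n)\times O(m)$ in type (I) and $O(n)$ in type (II). So $Z$ has a $G$-invariant Riemannian metric.

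In type (I), write the inner product as $e^{2s}|dx|^2$. Then $Z=\R^{n+m}\times\R$, the model flow is generated by $\partial_s$, and
$$\gamma(w,s)=(\gamma w,\,s-\chi(\gamma)),\eqno(5)$$
where $e^{\chi(\gamma)}$ and $e^{-n\chi(\gamma)/m}$ are the two similarity ratios of $\gamma\in G$.

In type (II), $Z$ is the unit tangent bundle $T^1\Hyp^{n+1}$. A unit vector corresponds to its forward endpoint $\xi$, its backward endpoint $\eta$, and the visual metric at $\xi$ seen from its foot point. Moving a distance $t$ towards $\xi$ multiplies this metric by $e^{2t}$. So the model flow is the geodesic flow.

In both cases $Z$ is simply connected, as $n\geq2$.

\statement{Lemma 3.2.2.}{There is a discrete subgroup $\Gamma\subset G$, acting freely on $Z$, and a diffeomorphism $M\to\Gamma\backslash Z$ which carries $\psi_t$ to the model flow.}

{\it Proof.} Lift each model chart $\pi=(\xi,\eta):O\to Q$ to
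$$\hat\pi:O\to Z,\qquad\hat\pi(p)=\big(\pi(p),\,\xi_*g^+_p\big).$$
By Lemma 2.2.1, $\hat\pi$ sends $Y$ to the generator of the model flow. Since $\pi$ is a submersion with $\ker d\pi=\R Y$, the map $\hat\pi$ is a local diffeomorphism. By Lemma 3.2.1, these maps differ locally by elements of $G$.

They therefore continue to a developing map $\widetilde M\to Z$, equivariant under a homomorphism $\pi_1(M)\to G$. They also pull the invariant metric of $Z$ back to a Riemannian metric on $M$, which is complete by compactness. A local isometry from a complete manifold to a connected one is a covering. Since $Z$ is simply connected, the developing map is a diffeomorphism. Take for $\Gamma$ the image of $\pi_1(M)$. $\square$

\head{3.3. Passing to a finite cover.}

In type (II), $\Gamma$ is a cocompact discrete group of isometries of $\Hyp^{n+1}$. By Selberg's lemma, a finitely generated real linear group has a torsion-free subgroup of finite index (see \rf{Ra}, Chapter 7). Choose such a subgroup $\Gamma'$ of $\Gamma$ inside the identity component $G_0$. Then $\Gamma'\backslash Z$ is the unit tangent bundle of the closed hyperbolic manifold $\Gamma'\backslash\Hyp^{n+1}$, and $\psi_t$ lifts to its geodesic flow.

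In type (I), let $\gamma\in\Gamma$ satisfy $\chi(\gamma)\neq0$. Its linear part has no eigenvalue of modulus one, so it fixes a point $w\in\R^{n+m}$. By (5), $\{w\}\times\R$ projects to a closed orbit of period at most $|\chi(\gamma)|$. A non-singular flow on a closed manifold has no arbitrarily short closed orbits, so $\chi(\Gamma)$ is discrete. It is not trivial, since otherwise $s$ would be an unbounded continuous function on $M$. Hence $\chi(\Gamma)=T\Z$ for some $T>0$.

The coordinate $s$ now defines a map $M\to\R/T\Z$. Its fibre $\Gamma_0\backslash\R^{n+m}$ is compact, where $\Gamma_0=\Gamma\cap\ker\chi$. So $\Gamma_0$ is a discrete cocompact group of Euclidean isometries. By Bieberbach's theorem (\rf{Ra}, Chapter 7), its translations form a lattice $\Lambda$ of finite index in $\Gamma_0$. These are all the translations in $\Gamma$, so $\Lambda$ is normal in $\Gamma$.

Choose $A\in\Gamma$ with $\chi(A)=T$, and move the origin to its fixed point. Then $A$ is a hyperbolic linear map with $A\Lambda=\Lambda$, and $\Gamma'=\Lambda\rtimes\langle A\rangle$ has finite index in $\Gamma$. With $\T=\R^{n+m}/\Lambda$, we have
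$$\Gamma'\backslash Z=(\T\times\R)\big/\,(w,s+T)\sim(Aw,s),$$
and $\psi_t$ lifts to the suspension of $A$ with return time $T$. This proves Theorem 2. $\square$

\head{4. Proof of Theorem 1.}

Let $\phi_t$, $X$ and $\lambda$ now refer to the original flow of Theorem 1. The form $\lambda$ is smooth because its kernel is. We work on the finite cover $M'=\Gamma'\backslash Z$, where $X$ is a positive multiple of the generator $Y$ of the model flow:
$$X=Y/\lambda(Y),\qquad\lambda(Y)>0.$$
From $\mathcal L_X\lambda=0$ and $\lambda(X)=1$ we get $i_Xd\lambda=0$. Hence
$$i_Yd\lambda=0,\qquad\mathcal L_Yd\lambda=0.\eqno(6)$$

\head{4.1. The suspension case.}

\statement{Lemma 4.1.1.}{In type {\rm(I)}, $\lambda=c\,(ds+dF)$ for a constant $c>0$ and a smooth function $F$ on $M'$.}

{\it Proof.} By (6), $d\lambda$ is determined by its restriction $\omega$ to $\T\times\{0\}$, and $A^*\omega=\omega$. The Fourier coefficients $\omega_k$ of $\omega$ are constant $2$-forms, indexed by the dual lattice, and satisfy $\omega_{A^\top k}=A^*\omega_k$. So for some $C$,
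$$|\omega_k|\leq C^j\,|\omega_{(A^\top)^jk}|\qquad(j\geq0).$$
A nonzero lattice vector $k$ cannot lie in the stable space of $A^\top$, so $|(A^\top)^jk|$ grows exponentially. The Fourier coefficients of a smooth form decay faster than any power of the frequency, whence $\omega_k=0$. Also $\omega_0=0$, since $\omega$ is exact. Thus $\lambda$ is closed.

The periods of $\lambda$ define a homomorphism $\Gamma'\to\R$. It vanishes on $(A-I)\Lambda$, which consists of commutators. This subgroup has finite index in $\Lambda$, so the homomorphism vanishes on $\Lambda$. Hence $\lambda$ is cohomologous to $c\,ds$ for some $c$. Integration over a closed orbit shows that $c>0$. $\square$

\medskip
Lift $F$ to $\T\times\R$, and put $\Phi(w,s)=(w,s+F(w,s))$. Since $F$ is bounded and $1+\partial_sF=\lambda(Y)/c>0$, this is a diffeomorphism. It commutes with the deck transformations, so it descends to a diffeomorphism of $M'$. It sends $cX=\partial_s/(1+\partial_sF)$ to $\partial_s$. So up to a constant change of time, $\phi_t$ is conjugate on $M'$ to the suspension of $A$.

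\head{4.2. The geodesic case.}

Let $\lambda_0$ be the canonical $1$-form of the geodesic flow. The next lemma is the special case of \rf{Ham} that we need. We prove it by an infinitesimal form of Mautner's argument, followed by averaging.

\statement{Lemma 4.2.1.}{In type {\rm(II)}, $d\lambda=c\,d\lambda_0$ for a constant $c>0$.}

{\it Proof.} Pull both forms back to the compact connected manifold $P=\Gamma'\backslash G_0$, recalling that $M'=P/SO(n)$. Elements of $\g=\mathfrak{so}(n+1,1)$ are vector fields on $P$ which preserve the Haar probability measure. One of them, again denoted by $Y$, generates the frame flow over the geodesic flow, and (6) holds on $P$. The eigenspaces of ${\rm ad}\,Y$ give
$$\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad\g_0=\R Y\oplus\mathfrak{so}(n)=[\g_1,\g_{-1}].$$
The form $\lambda_0$ equals $1$ on $Y$ and $0$ on $\mathfrak{so}(n)\oplus\g_1\oplus\g_{-1}$.

A smooth function $f$ on $P$ with $Yf=kf$, $k\in\R$, is constant. Indeed, if $k\neq0$, then $f=0$ because $f$ is bounded. If $k=0$ and $W\in\g_{\pm1}$, then $Y(Wf)=\pm Wf$, so $Wf=0$; and such $W$ generate $\g$.

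For $W\in\g_i$ and $W'\in\g_j$, the function $f=d\lambda(W,W')$ satisfies $Yf=(i+j)f$ by (6), so it is constant. Put $\ell(W)=\int_P\lambda(W)$. Integrating
$$d\lambda(W,W')=W\lambda(W')-W'\lambda(W)-\lambda([W,W'])$$
over $P$, we obtain
$$d\lambda(W,W')=-\ell([W,W'])\qquad(W,W'\in\g).$$
Taking $W=Y$ shows, by (6), that $\ell$ vanishes on $\g_{\pm1}$. It vanishes on $\mathfrak{so}(n)$ because $\lambda$ comes from $M'$. So $\ell=c\lambda_0$ with $c=\int_P\lambda(Y)>0$, and the last formula reads $d\lambda=c\,d\lambda_0$. $\square$

\medskip
Thus $\alpha=\lambda/c-\lambda_0$ is a smooth closed $1$-form with $1+\alpha(Y)=\lambda(Y)/c>0$, and
$$cX=\frac{Y}{1+\alpha(Y)}$$
generates a canonical perturbation of the geodesic flow. This completes the proof of Theorem 1. $\square$

\head{4.3. Proof of Corollary 1.}

Let $\phi_t$ be the suspension, with return time $1$, of the given diffeomorphism of a manifold $\Sigma$. It satisfies the hypotheses of Theorem 1, and $\lambda$ is closed with group of periods $\Z$. Since $d\lambda_0\neq0$, Lemma 4.2.1 excludes type (II). By Lemma 4.1.1, the periods of $\lambda$ and $c\,ds$ agree on $\Gamma'$, hence on $\Gamma$. So $cT=1$, and $\Phi$ conjugates $\phi_1$ to $\psi_T$ on $M'$. As $\Phi^*(c\,ds)=\lambda$, the map $\Phi$ sends each component of the preimage of $\Sigma$ in $M'$ onto a torus $\{s={\rm const}\}$, on which $\psi_T$ acts as $A$. $\square$

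\head{References}

{\small

\rf{BFL} Y. Benoist, P. Foulon and F. Labourie, Flots d'Anosov \`a distributions de Liapounov diff\'erentiables. I, {\it Ann. Inst. Henri Poincar\'e} 53 (1990) 395-412.

\rf{BL} Y. Benoist and F. Labourie, Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables, {\it Invent. Math.} 111 (1993) 285-308.

\rf{BX} C. Butler and D. Xu, Uniformly quasiconformal partially hyperbolic systems, {\it Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 51 (2018) 1085-1127.

\rf{Fa} Y. Fang, Smooth rigidity of uniformly quasiconformal Anosov flows, {\it Ergod. Th. and Dynam. Sys.} 24 (2004); arXiv:math/0503188.

\rf{Fa1} Y. Fang, On orbit equivalence of quasiconformal Anosov flows, arXiv:math/0503192.

\rf{Fa2} Y. Fang, On the rigidity of quasiconformal Anosov flows, {\it Ergod. Th. and Dynam. Sys.} 27 (2007) 1773-1802.

\rf{Fa3} Y. Fang, Quasiconformal Anosov flows and quasisymmetric rigidity of Hamenst\"adt distances, {\it Discrete Contin. Dyn. Syst.} 34 (2014) 3471-3483.

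\rf{Gh} \'E. Ghys, Flots d'Anosov dont les feuilletages stables sont diff\'erentiables, {\it Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 20 (1987) 251-270.

\rf{Gh1} \'E. Ghys, Holomorphic Anosov systems, {\it Invent. Math.} 119 (1995) 585-614.

\rf{Ham} U. Hamenst\"adt, Invariant two-forms for geodesic flows, {\it Math. Ann.} 301 (1995) 677-698.

\rf{Ka} M. Kanai, Differential-geometric studies on dynamics of geodesic and frame flows, {\it Japan. J. Math.} 19 (1993) 1-30.

\rf{Ka1} M. Kanai, Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations, {\it Ergod. Th. and Dynam. Sys.} 8 (1988) 215-239.

\rf{K-Sa} B. Kalinin and V. Sadovskaya, On local and global rigidity of quasi-conformal Anosov diffeomorphisms, {\it J. Inst. Math. Jussieu} 2 (2003) 567-582.

\rf{Par} W. Parry, Synchronisation of canonical measures for hyperbolic attractors, {\it Commun. Math. Phys.} 106 (1986) 267-275.

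\rf{Pl} J. F. Plante, Anosov flows, {\it Amer. J. Math.} 94 (1972) 729-754.

\rf{Ra} J. G. Ratcliffe, Foundations of hyperbolic manifolds, {\it Graduate Texts in Mathematics} 149, Springer, 1994.

\rf{Sa} V. Sadovskaya, On uniformly quasiconformal Anosov systems, {\it Math. Res. Lett.} 12 (2005) 425-441.

\rf{Su} D. Sullivan, On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions, {\it Annals of Math. Studies} 97 (1981) 465-496.

\rf{Th} W. P. Thurston, Three-dimensional geometry and topology, vol. 1, {\it Princeton University Press,} 1997.

\rf{To} P. Tomter, On the classification of Anosov flows, {\it Topology} 14 (1975) 179-189.

\rf{Yu} C. Yue, Quasiconformality in the geodesic flow of negatively curved manifolds, {\it Geom. Funct. Anal.} 6 (1996) 740-750.

\rf{Zh} J. Zhang, On the global product structure for uniformly quasiconformal Anosov diffeomorphisms, arXiv:2311.00251.

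}
\end{document}
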